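# Quantum Channels, Operator Spaces and the Exponentials of Linear Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct models of full Classical Linear Logic in which the quantum channels between arbitrary von Neumann algebras form a full monoidal subcategory, and in which negation restricts to the Heisenberg-Schrödinger duality. This solves a problem of Lindenhovius and Zamdzhiev, for both trace-preserving and trace-non-increasing maps. The trace-preserving model is also a BV-category for the Haagerup tensor product. Finally, we show that the Lafont exponential of an operator space depends only on its underlying Banach space, and we compute it for every finite-dimensional operator space.

## I. Introduction

A quantum system can be described by a von Neumann algebra $M$ of observables, or by its predual $M_*$, which contains the states. Lindenhovius and Zamdzhiev [1] related these two descriptions to Linear Logic (LL). They proved that the Chu category $\mathbf Q$ over the category $\mathbf{OS}$ of operator spaces is a model of full LL whose negation exchanges the two.

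However, $\mathbf Q$ has too many morphisms: every complete contraction $M_*\to N_*$ is one, whether or not it is a channel. This leads to the following question from [1, §VI].

> Is there a model of full LL with the Heisenberg-Schrödinger duality as its negation, into which quantum channels embed fully faithfully and strong monoidally?

Li and Zamdzhiev [2] answered it for finite-dimensional systems and the fragment of LL without exponentials. We give a positive answer with neither restriction. We also treat three accompanying problems from [1, §VI]: obtaining the converse of the correspondence between pictures and polarities, retaining the Haagerup tensor, and describing the Lafont exponential.

Section II fixes notation. In Section III we construct the models and the embeddings (Theorems III.3 and III.5). In Section IV we exhibit a second exponential, for which the positive formulas denote exactly the preduals of von Neumann algebras. In Section V we lift the Haagerup tensor to a self-dual connective.

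Section VI concerns the Lafont exponential. It is always a maximal operator space, and the exponential of a nonzero space is never the predual of a von Neumann algebra. For finite-dimensional $X$, it is the predual of an algebra of bounded holomorphic functions on the *closed* unit ball of $X$ (Theorem VI.3). Section VII discusses related work and what remains open. The longer analytic proofs are in the appendices.

## II. Preliminaries

### A. Operator spaces and the Heisenberg-Schrödinger duality

The facts in this subsection can be found in [4], [5]. The morphisms of $\mathbf{OS}$ are the complete contractions. Its monoidal product is the completely projective tensor $\widehat\otimes$. We write $\otimes_h$ and $\otimes_{\min}$ for the Haagerup and minimal tensors, and $\mathrm{Ball}$ for closed unit balls.

The category $\mathbf{Ban}$ of Banach spaces and contractions carries the projective tensor $\otimes_\pi$. Every contraction out of a maximal operator space is a complete contraction, and
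$$\mathrm{Max}(E)^*=\mathrm{Min}(E^*),\qquad \mathrm{Max}(E)\,\widehat\otimes\,\mathrm{Max}(F)=\mathrm{Max}(E\otimes_\pi F).\tag{1}$$

For a von Neumann algebra $M$, the space $M_n(M_*)$ is the space of normal completely bounded maps $M\to M_n$. We have
$$M_*\widehat\otimes N_*=(M\overline\otimes N)_*,\qquad \textstyle\bigoplus^1_i (M_i)_*=\big(\bigoplus^\infty_i M_i\big)_*.\tag{2}$$
A unital map between C\*-algebras is completely positive iff it is a complete contraction. A completely positive map is subunital iff it is a complete contraction.

Let $\mathbf{NCPU}$ and $\mathbf{NCPSU}$ be the categories of all von Neumann algebras with normal completely positive maps that are unital and subunital, respectively. Their preduals and preadjoints form the categories $\mathbf{CPTP}$ and $\mathbf{CPTNI}$. The *Heisenberg-Schrödinger duality* is the passage $f\mapsto f^*$ between them.

### B. The Chu category

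An object $A$ of $\mathbf Q=\mathbf{Chu}(\mathbf{OS},\mathbb C)$ consists of operator spaces $A^+,A^-$ and a complete contraction $\langle-,-\rangle\colon A^+\widehat\otimes A^-\to\mathbb C$. A morphism $f\colon A\to B$ consists of complete contractions $f^+\colon A^+\to B^+$ and $f^-\colon B^-\to A^-$ with $\langle f^+x,y\rangle=\langle x,f^-y\rangle$.

Negation $(-)^\perp$ exchanges the components. The unit is $I=(\mathbb C,\mathbb C)$. The tensor has $(A\otimes B)^+=A^+\widehat\otimes B^+$ and
$$(A\otimes B)^-=\{(g,h)\in CB(A^+,B^-)\oplus^\infty CB(B^+,A^-) : \langle y,gx\rangle=\langle x,hy\rangle\ \text{for all }x,y\},$$
where the common value is the pairing of $x\otimes y$ with $(g,h)$. The functor $J\colon\mathbf{OS}\to\mathbf Q$, $JX=(X,X^*)$, is fully faithful, strong symmetric monoidal and left adjoint to $(-)^+$ [7].

A *Lafont exponential* assigns to each object $A$ a cocommutative comonoid $!A$ and a morphism $\mathrm{der}\colon{!A}\to A$, through which every morphism from a cocommutative comonoid to $A$ factors by a unique comonoid morphism.

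**Theorem II.1** ([1], using [6]). *The categories $\mathbf{OS}$ and $\mathbf Q$ have Lafont exponentials, and $\mathbf Q$ is complete, cocomplete and $*$-autonomous.*

## III. Quantum Channels in Models of Linear Logic

### A. The models

We use gluing along an orthogonality [3], in two modes $\tau\in\{\mathrm{tp},\mathrm{cp}\}$. The first is the normalisation condition used in finite dimensions in [8], [2]. The second tests positivity at every matrix level.

For $x\in M_n(A^+)$ and $y\in M_m(A^-)$, put $\langle\!\langle x,y\rangle\!\rangle=[\langle x_{ij},y_{kl}\rangle]_{(i,k),(j,l)}\in M_{nm}$.

**Definition III.1.** We define the *probes* of $A\in\mathbf Q$, and a relation $x\perp y$ between probes of $A$ and probes of $A^\perp$.

- In mode tp, a probe is an element of $\mathrm{Ball}(A^+)$, and $x\perp y$ means $\langle x,y\rangle=1$.
- In mode cp, a probe is an element of $\mathrm{Ball}(M_n(A^+))$ for some $n$, and $x\perp y$ means $\langle\!\langle x,y\rangle\!\rangle\geq0$.

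For a set $G$ of probes, $G^\circ$ is the set of probes orthogonal to all of $G$. We call $G$ *closed* if $G=G^{\circ\circ}$.

The category $\mathbf Q_\tau$ has as objects the pairs $(A,S)$ with $S$ a closed set of probes of $A$. Its morphisms $(A,S)\to(B,T)$ are the morphisms $f\colon A\to B$ with $f^+(S)\subseteq T$, where $f^+$ acts entrywise.

As usual, $G^{\circ\circ\circ}=G^\circ$. If $x$ and $y$ are probes of $A$ and $B$, their matrix tensor product $x\otimes y$ is a probe of $A\otimes B$. We write $G\otimes H=\{x\otimes y:x\in G,\ y\in H\}$.

**Lemma III.2.** *Let $G$ and $H$ be sets of probes of $A$ and $B$.*

*(a) For $f\colon A\to B$ and closed $T$, the conditions $f^+(G)\subseteq T$, $\ f^-(T^\circ)\subseteq G^\circ$ and $f^+(G^{\circ\circ})\subseteq T$ are equivalent.*

*(b) $(G^{\circ\circ}\otimes H^{\circ\circ})^\circ=(G\otimes H)^\circ$.*

*Proof.* We have $f^+x\perp y$ iff $x\perp f^-y$. This gives the first equivalence in (a). The second follows because the middle condition depends only on $G^\circ$.

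For (b), let $z=(g,h)$ be a probe of $(A\otimes B)^\perp$ of size $k$. Then $h\colon B^+\to M_k(A^-)$ is a complete contraction, so it sends each probe $y$ of $B$ to a probe $hy$ of $A^\perp$. The matrices $\langle\!\langle x\otimes y,z\rangle\!\rangle$ and $\langle\!\langle x,hy\rangle\!\rangle$ agree up to a simultaneous permutation of rows and columns. Hence $z\in(G\otimes H)^\circ$ iff $h(H)\subseteq G^\circ$. We may therefore replace $G$ by $G^{\circ\circ}$, and symmetrically for $H$. ∎

**Theorem III.3.** *Each category $\mathbf Q_\tau$ is complete, cocomplete and $*$-autonomous, and has a Lafont exponential. The faithful forgetful functor $\mathbf Q_\tau\to\mathbf Q$ preserves all of this structure.*

*Proof.* By faithfulness, equations between morphisms are inherited from $\mathbf Q$. We only need to lift the data.

*Multiplicatives.* Define
$$(A,S)^\perp=(A^\perp,S^\circ),\qquad (A,S)\otimes(B,T)=(A\otimes B,(S\otimes T)^{\circ\circ}),$$
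with unit $(I,\{1\}^{\circ\circ})$. Both operations are functorial by Lemma III.2(a). By (b), each bracketing of a triple tensor carries the closure of $S\otimes T\otimes R$. Thus the associator and its inverse lift, and likewise the unitors and the symmetry.

Let $(C,R)$ be a third object, and let $f\colon A\otimes B\to C^\perp$ correspond in $\mathbf Q$ to $f'\colon A\to(B\otimes C)^\perp$. Then $f$ lifts iff $f^+(x\otimes y)\perp z$ for all $x\in S$, $y\in T$, $z\in R$. Similarly, $f'$ lifts iff $f'^+x\perp y\otimes z$ for all such triples. The two matrix pairings agree up to permutation, so these conditions are equivalent. This proves $*$-autonomy.

*Limits.* Given a diagram $(A_i,S_i)$, let $\pi_i\colon A\to A_i$ be its limit in $\mathbf Q$. The set
$$S=\{x:\pi_i^+x\in S_i\text{ for all }i\}=\Big(\bigcup_i\pi_i^-(S_i^\circ)\Big)^\circ$$
is closed, and $(A,S)$ is the limit. Colimits follow by duality.

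*Exponential.* Fix $(A,S)$, and let $\Delta,\varepsilon$ be the comonoid structure of $!A$ in $\mathbf Q$. Call a closed set $R$ of probes of $!A$ *admissible* if
$$\Delta^+(R)\subseteq(R\otimes R)^{\circ\circ},\qquad\varepsilon^+(R)\subseteq\{1\}^{\circ\circ},\qquad\mathrm{der}^+(R)\subseteq S.$$
By Lemma III.2(a), the closure $R_0$ of the union of all admissible sets is admissible. So $(!A,R_0)$ is a cocommutative comonoid.

Let $(C,T)$ be a cocommutative comonoid and let $f\colon(C,T)\to(A,S)$. Let $g\colon C\to{!A}$ be the unique comonoid morphism over $f$ in $\mathbf Q$. Then
$$\Delta^+g^+(T)=(g\otimes g)^+\Delta_C^+(T)\subseteq(g^+T\otimes g^+T)^{\circ\circ}.$$
Together with $\varepsilon g=\varepsilon_C$ and $\mathrm{der}\circ g=f$, this shows that $(g^+T)^{\circ\circ}$ is admissible. Hence $g^+T\subseteq R_0$, and $g$ lifts. ∎

### B. The embeddings

For a von Neumann algebra $M$, let $\mathrm{Ef}(M)$ be $\{1_M\}$ in mode tp, and the set of all positive contractive matrices over $M$ in mode cp. These are probes of $(JM_*)^\perp$.

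Put $\mathrm{St}(M)=\mathrm{Ef}(M)^\circ$. In mode tp this is the set of normal states. In mode cp it is the set of normal completely positive contractions $\varphi\colon M\to M_n$, because $\langle\!\langle\varphi,y\rangle\!\rangle$ is the amplification $\varphi_m(y)$ up to permutation.

**Lemma III.4.** *We have $\mathrm{St}(M)^\circ=\mathrm{Ef}(M)$ and $(\mathrm{St}(M)\otimes\mathrm{St}(N))^\circ=\mathrm{Ef}(M\overline\otimes N)$.*

*Proof.* The inclusions $\supseteq$ hold by definition and because normal states, and normal completely positive contractions, are closed under tensor products.

In mode tp, normal states span $M_*$, and product states span a dense subspace of $(M\overline\otimes N)_*$. An element on which all of them equal $1$ is therefore the unit.

In mode cp, represent $M$ and $N$ faithfully and normally on Hilbert spaces $H$ and $K$. Compressions to finite-dimensional subspaces $H_0\subseteq H$ and $K_0\subseteq K$ belong to $\mathrm{St}(M)$ and $\mathrm{St}(N)$. A matrix over $M$ is positive if all its compressions to the spaces $H_0$ are. The same holds for $M\overline\otimes N$ and the spaces $H_0\otimes K_0$, whose directed union is dense. ∎

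Define
$$\mathsf{Sch}(M)=(JM_*,\mathrm{St}(M)),\qquad\mathsf{Heis}(M)=\mathsf{Sch}(M)^\perp=((M,M_*),\mathrm{Ef}(M)).$$

**Theorem III.5.** *These assignments extend to fully faithful functors*
$$\mathbf{CPTP}\xrightarrow{\mathsf{Sch}}\mathbf Q_{\rm tp}\xleftarrow{\mathsf{Heis}}\mathbf{NCPU},\qquad \mathbf{CPTNI}\xrightarrow{\mathsf{Sch}}\mathbf Q_{\rm cp}\xleftarrow{\mathsf{Heis}}\mathbf{NCPSU}.$$
*The functor $\mathsf{Sch}$ is strong symmetric monoidal from $\widehat\otimes$ to $\otimes$ and preserves small coproducts. The functor $\mathsf{Heis}$ is strong symmetric monoidal from $\overline\otimes$ to ⅋ and preserves small products. Negation restricts to the Heisenberg-Schrödinger duality: $\mathsf{Sch}(f)^\perp=\mathsf{Heis}(f^*)$.*

*Proof.* The morphisms $JM_*\to JN_*$ in $\mathbf Q$ are the pairs $(f,f^*)$ with $f$ a complete contraction. By Lemmas III.2 and III.4, such a pair lifts iff $f^*(\mathrm{Ef}(N))\subseteq\mathrm{Ef}(M)$. In mode tp this says that the normal complete contraction $f^*$ is unital, that is, NCPU. In mode cp it says that $f^*$ is completely positive, that is, NCPSU. So $\mathsf{Sch}(f)=(f,f^*)$ defines a fully faithful functor.

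By (2) and Lemma III.4, the isomorphism $JM_*\otimes JN_*\cong J((M\overline\otimes N)_*)$ identifies the two closed sets. Also $\{1\}^\circ=\mathrm{Ef}(\mathbb C)$, so $\mathsf{Sch}(\mathbb C)$ is the unit. Coherence is inherited from $J$.

The left adjoint $J$ preserves coproducts. By Theorem III.3, the closed set on $\coprod_i\mathsf{Sch}(M_i)$ has as its polar the probes whose components lie in the sets $\mathrm{Ef}(M_i)$. This polar is $\mathrm{Ef}(\bigoplus^\infty_iM_i)$. The statements about $\mathsf{Heis}$ follow by negation. ∎

*Remark III.6.* At higher types, morphisms of $\mathbf Q_{\rm tp}$ need not be positive. To impose positivity and normalisation together, equip each object of $\mathbf Q$ with one closed set in each mode. The proofs above apply to the two sets separately. They give a third model of full LL, again containing $\mathbf{CPTP}$ as a full monoidal subcategory.

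## IV. Polarities and the Two Pictures

For an object $A$ of $\mathbf Q_\tau$, write $|A|=\mathbf Q_\tau(I,A)$. The functor $|-|$ has the left adjoint $X\mapsto\coprod_XI$, which is strong symmetric monoidal because $\otimes$ preserves coproducts. This is a linear/non-linear adjunction [9]. It yields an exponential $!_c$, the analogue of the exponential $S$ of [1]. By Theorem III.5,
$$!_cA=\textstyle\coprod_{|A|}I\cong\mathsf{Sch}(\ell^\infty(|A|)).\tag{3}$$
For example, $!_c(\mathsf{Sch}(M)\multimap\mathsf{Sch}(N))$ is the classical system whose pure states are the channels $M_*\to N_*$.

The positive formulas of Polarised Linear Logic [10] are generated by
$$P,R::=\alpha\mid1\mid0\mid P\otimes R\mid P\oplus R\mid{!(P^\perp)},$$
and the negative formulas are their duals. Interpret $!$ by $!_c$, and let the atoms $\alpha$ range over the objects $\mathsf{Sch}(M)$.

**Corollary IV.1.** *Up to isomorphism, the positive formulas denote exactly the objects $\mathsf{Sch}(M)$, and the negative formulas exactly the objects $\mathsf{Heis}(M)$. Every LL proof of a sequent $P\vdash R$ between positive formulas denotes a CPTP map in $\mathbf Q_{\rm tp}$ and a CPTNI map in $\mathbf Q_{\rm cp}$.*

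*Proof.* Use induction on formulas, with Theorem III.5 and (3). The last assertion is fullness. ∎

If $P$ and $R$ denote $\mathsf{Sch}(M)$ and $\mathsf{Sch}(N)$, we obtain the following table.

| Positive formula | Schrödinger picture | Negative formula | Heisenberg picture |
|---|---|---|---|
| $P\otimes R$ | $M_*\widehat\otimes N_*$ | $P^\perp$ ⅋ $R^\perp$ | $M\overline\otimes N$ |
| $P\oplus R$ | $M_*\oplus^1N_*$ | $P^\perp\mathbin{\&}R^\perp$ | $M\oplus^\infty N$ |
| $!A$ | $\ell^1(\lvert A\rvert)$ | $?A^\perp$ | $\ell^\infty(\lvert A\rvert)$ |

For $A=\mathsf{Heis}(M)$, the set $|A|$ is the set of effects of $M$ in mode cp. In mode tp it is a singleton, since discarding is the only channel $M_*\to\mathbb C$.

## V. The Haagerup Tensor

The shuffle map
$$(X\otimes_hY)\widehat\otimes(X'\otimes_hY')\to(X\widehat\otimes X')\otimes_h(Y\widehat\otimes Y')$$
is a complete contraction, and it makes $\mathbf{OS}$ a normal duoidal category [11], [12]. Hefford and Wilson [13] proved that the Chu construction at the unit turns a closed symmetric normal duoidal category with pullbacks into a BV-category.

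Thus $\mathbf Q$ has a further monoidal product
$$A\triangleleft B=(A^+\otimes_hB^+,\ A^-\otimes_hB^-),$$
with the product pairing and unit $I$. It satisfies $(A\triangleleft B)^\perp=A^\perp\triangleleft B^\perp$, and it has an interchange morphism whose positive component is the shuffle. The difficulty in lifting this structure is to preserve self-duality.

**Lemma V.1.** *Let $(A,S),(B,T)\in\mathbf Q_{\rm tp}$, with $S$ and $T$ nonempty. Then $(S\otimes T)^\circ=(S^\circ\otimes T^\circ)^{\circ\circ}$, where polars are taken in $A\triangleleft B$ and its dual.*

*Proof.* See Appendix A. ∎

Call a closed set $S$ *full* if it is the whole ball. Equivalently, $0\in S$, or again $S^\circ=\emptyset$. Call $S$ *proper* if it is neither empty nor full. Define $S\triangleleft T$ to be the whole ball if $S$ is full, and $(S\otimes T)^{\circ\circ}$ otherwise.

**Theorem V.2.** *With $(A,S)\triangleleft(B,T)=(A\triangleleft B,S\triangleleft T)$, the category $\mathbf Q_{\rm tp}$ is a BV-category, and the forgetful functor to $\mathbf Q$ preserves this structure.*

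*Proof.* Again it suffices to lift the data. If $S$ and $T$ are proper, then so is $S\triangleleft T$, because its polar contains $S^\circ\otimes T^\circ$. Otherwise $S\triangleleft T$ is empty or full according as the first non-proper member of $S,T$ is empty or full. This rule and Lemma V.1 give $(S\triangleleft T)^\circ=S^\circ\triangleleft T^\circ$. The unit is proper and self-dual.

The same rule gives the associativity and unit laws when some factor is not proper. For proper factors they follow from Lemma III.2(b). That lemma also holds for $\triangleleft$, since slicing a Haagerup tensor by a contractive functional is contractive.

For functoriality, take morphisms carrying $S$ into $S'$ and $T$ into $T'$. If $S$ is not full, apply Lemma III.2(a). If $S$ is full, then $0\in S'$, so the target is full.

Finally, the shuffle must map $(S\triangleleft T)\otimes(S'\triangleleft T')$ into $(S\otimes S')^{\circ\circ}\triangleleft(T\otimes T')^{\circ\circ}$. If neither $S$ nor $S'$ is full, Lemma III.2 reduces this to elementary tensors, where it is clear. Suppose one of them is full. If the other is empty, the source is empty. Otherwise $0\in S\otimes S'$, and the target is full. ∎

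**Example V.3.** The quantum switch of [1],
$$f\otimes g\mapsto|0\rangle\langle0|\otimes fg+|1\rangle\langle1|\otimes gf,$$
is completely contractive, separately normal and unital. It is therefore a morphism $\mathsf{Heis}(B(H))^{\otimes2}\to\mathsf{Heis}(B(\mathbb C^2\otimes H))$ of $\mathbf Q_{\rm tp}$. By [1, §IV], it does not factor through $\triangleleft$ when $\dim H>1$.

## VI. The Lafont Exponential

### A. Comonoids in $\mathbf{OS}$

A *uniform algebra* is a closed unital subalgebra of a commutative C\*-algebra. The next argument is a form of no-broadcasting, and is closely related to Blecher's characterisation of uniform algebras [14].

**Theorem VI.1.** *Every nonzero comonoid $C$ in $\mathbf{OS}$ is a maximal operator space, and $C^*$ is a uniform algebra. Consequently, for every operator space $X$,*
$$!X\cong\mathrm{Max}(!_{\mathbf{Ban}}X),$$
*where $!_{\mathbf{Ban}}X$ is the Lafont exponential in $\mathbf{Ban}$ of the underlying Banach space.*

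*Proof.* Put $\mathcal A=C^*$. Since $\mathcal A\otimes_{\min}\mathcal A\subseteq(C\widehat\otimes C)^*$ completely isometrically, $\Delta^*$ gives a completely contractive associative multiplication $\mathcal A\otimes_{\min}\mathcal A\to\mathcal A$. Its unit $\varepsilon$ has norm one. The multiplication is then also completely contractive for $\otimes_h$. So $\mathcal A$ is a unital operator algebra by the Blecher-Ruan-Sinclair theorem [5, §2.3].

The injective envelope $\mathcal I$ of $\mathcal A$ is an injective C\*-algebra containing $\mathcal A$ as a unital subalgebra. It is rigid: the identity is the only complete contraction $\mathcal I\to\mathcal I$ that fixes $\mathcal A$ pointwise [5, §4.2].

Extend the multiplication to a complete contraction $\Phi\colon\mathcal I\otimes_{\min}\mathcal I\to\mathcal I$. It is unital, hence completely positive. Rigidity gives $\Phi(x\otimes1)=x=\Phi(1\otimes x)$. Both tensor factors therefore lie in the multiplicative domain of $\Phi$, and $xy=\Phi(x\otimes y)=yx$.

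So $\mathcal I$ is commutative, and $\mathcal A$ is a uniform algebra with its minimal operator space structure. By (1), $C$ is maximal. Again by (1), $\mathrm{Max}$ identifies the cocommutative comonoids of $\mathbf{Ban}$ with those of $\mathbf{OS}$. Since $\mathbf{OS}(C,X)=\mathbf{Ban}(C,X)$, the two universal properties coincide. ∎

### B. Holomorphic functions on the closed ball

**Definition VI.2.** Let $K$ be a compact convex subset of a finite-dimensional complex vector space, and let $\mathbb D$ be the open unit disc. Let $\mathcal H(K)$ consist of the bounded functions $f\colon K\to\mathbb C$ such that $\zeta\mapsto f(x+\zeta v)$ is holomorphic on $\mathbb D$ whenever $x+\mathbb Dv\subseteq K$.

No continuity on $K$ is required. By the theorems of Montel and Krein-Šmulian, $\mathcal H(K)$ is weak\* closed in $\ell^\infty(K)$. For a finite-dimensional $X$ with closed unit ball $B_X$, let
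$$E(X)=\ell^1(B_X)/\mathcal H(B_X)_\perp$$
be the resulting predual, and let $\delta_x\in E(X)$ be evaluation at $x$.

**Theorem VI.3.** *For every finite-dimensional operator space $X$, we have $!X\cong\mathrm{Max}(E(X))$, with*
$$\Delta\delta_x=\delta_x\otimes\delta_x,\qquad\varepsilon(\delta_x)=1,\qquad\mathrm{der}(\delta_x)=x.$$

*Proof.* See Appendix B. ∎

Thus the morphisms $!X\to Y$ are the functions $B_X\to\mathrm{Ball}(Y)$ that are holomorphic on affine discs.

**Example VI.4.** Write $O_X$ for the open unit ball. For scalars, trace class matrices and matrix algebras we obtain
$$(!\mathbb C)^*=H^\infty(\mathbb D)\oplus^\infty\ell^\infty(\partial\mathbb D),\qquad(!T_n)^*=H^\infty(O_{T_n})\oplus^\infty\ell^\infty(\partial O_{T_n}),$$
$$(!M_n)^*=\bigoplus^\infty_{v\text{ partial isometry}}H^\infty\big(O_{M_{n-\operatorname{rank}v}}\big).$$

To see this, suppose $x+\mathbb Dw$ lies in the unit ball. In $T_n$ with $\|x\|=1$, write $x=v|x|$ with $v$ unitary. The matrices $v^*(x+\zeta w)$ have trace one by the maximum principle, so they are all positive. This forces $w=0$.

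In $M_n$, write uniquely $x=v+y$, with $v$ a partial isometry, $y\in(1-vv^*)M_n(1-v^*v)$ and $\|y\|<1$. Strict convexity of $\mathbb C^n$ gives $wv^*v=0=vv^*w$. So the disc stays in the translate by $v$ of the open ball of that corner.

Our last result shows that Corollary IV.1 fails if $!_c$ is replaced by the Lafont exponential.

**Corollary VI.5.** *For an operator space $X\neq0$ of any dimension, $!X$ is not the predual of a von Neumann algebra. The same holds for $(!A)^+$ in $\mathbf Q$ and $\mathbf Q_\tau$ whenever $A^+\neq0$.*

*Proof.* The space $\mathbb C$ is a retract of $X$, so $E(\mathbb C)$ embeds isometrically in $!X$. Let $v\in E(\mathbb C)$ be the functional $f\mapsto f'(0)/2$. The Schwarz-Pick inequality $|f'(0)|\leq1-|f(0)|^2$ gives $\|\delta_0+\zeta v\|=1$ for all $|\zeta|\leq1$.

Suppose $!X\cong M_*$. By Theorem VI.1, $M$ is a minimal operator space. It then contains no copy of $M_2$, so it is commutative and $M_*$ is an $L^1$-space. But in an $L^1$-space the average of $\|w+e^{it}v\|$ over $t$ exceeds $\|w\|$ whenever $v\neq0$, because this holds for scalars. This is a contradiction.

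The adjunction $J\dashv(-)^+$ is monoidal and both functors are strong, so it lifts to cocommutative comonoids. Hence $(!A)^+\cong{!(A^+)}$ in $\mathbf Q$, and also in $\mathbf Q_\tau$ by Theorem III.3. ∎

## VII. Discussion and Related Work

Gluing along an orthogonality, including the lifting of exponentials, is due to Hyland and Schalk [3], and its use for this problem was proposed in [1]. The closest earlier result is [2], which applies it to finite-dimensional operator spaces. That paper also shows that finite-dimensional operator spaces form a BV-category. The causal categories of [8], [16] are obtained by gluing over finite-dimensional completely positive maps.

The strong Hyland envelope [13] produces a BV-category from any symmetric monoidal category, including that of infinite-dimensional channels. Its negation exchanges profunctors of interventions and contexts. Our models lie over $\mathbf Q$, so that negation produces the von Neumann algebra itself. Tsukada and Asada [17] use enriched presheaves to model a quantum language with recursion. We do not claim that $\mathbf Q_{\rm cp}$ supports recursion at higher types.

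Cho and Westerbaan showed that the duplicable von Neumann algebras are the algebras $\ell^\infty(X)$; see [18]. Formula (3) agrees with their result, while Theorem VI.3 exhibits further comonoids among general operator spaces. Holomorphic interpretations of exponentials over Banach spaces go back to [19], [20], and preduals of $H^\infty$ on open sets to [15]. Theorem VI.3 determines the behaviour at the boundary that cofreeness requires.

We have not obtained an explicit formula for $!X$ when $X$ is infinite-dimensional. Theorem VI.1 reduces this to a problem about Banach spaces, but the proof of Lemma B.4 needs a bound on the length of chains of faces.

## Appendix A. Proof of Lemma V.1

The inclusion $\supseteq$ holds because the closed set $(S\otimes T)^\circ$ contains $S^\circ\otimes T^\circ$. For the converse, take $z\in(S\otimes T)^\circ$ and $t\in(S^\circ\otimes T^\circ)^\circ$. We must show that $\langle t,z\rangle=1$.

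Fix $x\in S$ and $x'\in T$. The slices
$$y=(\mathrm{id}\otimes\langle x',-\rangle)z,\qquad y'=(\langle x,-\rangle\otimes\mathrm{id})z$$
belong to $S^\circ$ and $T^\circ$. Hence $\langle t,y\otimes y'\rangle=1$.

Choose algebraic tensors $z_n\to z$ and $t_n\to t$ of Haagerup norm less than one. Suppressing the dependence on $n$, write $z_n=\sum_ka_k\otimes b_k$ and $t_n=\sum_ic_i\otimes d_i$, with contractive rows $a,c$ and contractive columns $b,d$. Put
$$\alpha_{ik}=\langle c_i,a_k\rangle,\quad\beta_{ik}=\langle d_i,b_k\rangle,\quad\xi_k=\langle x,a_k\rangle,\quad\eta_k=\langle x',b_k\rangle.$$
The pairings are jointly completely contractive, so all four arrays have Euclidean norm at most one. As $n\to\infty$,
$$\xi^T\eta\to\langle x\otimes x',z\rangle=1,\qquad\operatorname{tr}(\alpha\eta\xi^T\beta^T)\to\langle t,y\otimes y'\rangle=1,\qquad\operatorname{tr}(\alpha\beta^T)\to\langle t,z\rangle.$$

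The first limit gives $\|\eta-\bar\xi\|\to0$ and $\|\eta\|\to1$. Thus $\|\eta\xi^T-Q\|\to0$, where $Q$ is the orthogonal projection onto $\mathbb C\eta$. It follows that $\operatorname{tr}(\alpha Q\beta^T)\to1$.

For $|\zeta|=1$ the matrix $Q+\zeta(1-Q)$ is unitary. The Cauchy-Schwarz inequality therefore gives
$$|\operatorname{tr}(\alpha Q\beta^T)|+|\operatorname{tr}(\alpha(1-Q)\beta^T)|\leq1.$$
So the second term tends to zero, and $\langle t,z\rangle=1$. ∎

## Appendix B. Proof of Theorem VI.3

For a compact convex set $K$, let $U$ denote its interior in its complex affine hull. This interior may be empty. Affine functions are complex affine.

By the Oka-Weil theorem, functions holomorphic near $K$ are uniform limits of polynomials on $K$. By Osgood's theorem, every $f\in\mathcal H(K)$ is holomorphic on $U$. So for $x_0\in U$ and $0<r<1$, the function
$$f_r(z)=f(x_0+r(z-x_0))$$
is a uniform limit of polynomials on $K$.

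**Lemma B.1.** *The polynomials are weak\* dense in $\mathcal H(K)$.*

*Proof.* Let $\lambda\in\ell^1(K)$ annihilate the polynomials. We show that it annihilates $\mathcal H(K)$, by induction on the dimension of the complex affine hull. Dimension zero is trivial.

For $x\in K\setminus U$ there is an affine $h$, nonconstant on $K$, with $h(x)=0$ and $\operatorname{Im}h\geq0$ on $K$. The set $F=K\cap h^{-1}(0)$ has smaller dimension and misses $U$. The functions $(1-inh)^{-1}$ converge boundedly and pointwise to $1_F$. So $1_F$ lies in the weak\* closure of the polynomials, which is an algebra.

Cover the part of the support of $\lambda$ outside $U$ by countably many such sets $F_k$. Each $\lambda1_{F_k}\prod_{j<k}(1-1_{F_j})$ annihilates the polynomials. By the induction hypothesis for $F_k$, it annihilates $\mathcal H(K)$. The remainder $\lambda1_U$ annihilates the polynomials, hence every $f_r$, and hence every $f\in\mathcal H(K)$ by dominated convergence. ∎

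If $C$ is a comonoid in $\mathbf{Ban}$, then iterating $\Delta$ shows that $\mathcal A=C^*$ has the following property.

**(N)** For every $c\in C$ and $n\geq1$, there are $c_{ij}\in C$ with $\sum_i\prod_{j=1}^n\|c_{ij}\|<\infty$ and
$$c(a_1\cdots a_n)=\sum_i\prod_{j=1}^nc_{ij}(a_j)\qquad(a_1,\dots,a_n\in\mathcal A).$$

The case $n=2$ shows that multiplication is *jointly* weak\* continuous on bounded sets.

In the next three lemmas, $\mathcal A=C^*$ is any uniform algebra satisfying (N), regarded as an algebra of functions on its character space. We call it *connected* if its only real-valued elements are scalars.

**Lemma B.2.** *There are orthogonal idempotents $p_\lambda\in\mathcal A$ such that each $p_\lambda\mathcal A=(p_\lambda C)^*$ is connected and satisfies (N), and every $c\in C$ satisfies $c=\sum_\lambda p_\lambda c$ and $\sum_\lambda\|p_\lambda c\|\leq\|c\|$. Here $(pc)(a)=c(pa)$.*

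*Proof.* An element $a$ is real-valued and contractive iff $\|a+it\|^2\leq1+t^2$ for all real $t$. Such elements form a weak\* compact set. By Krein-Šmulian, their span $\mathcal D$ is a weak\* closed C\*-algebra, hence a von Neumann algebra.

If $\mathcal D$ had a diffuse part, it would contain Rademacher functions $r_k\to0$ weak\*, with $r_k^2$ a fixed nonzero projection. This contradicts joint continuity. So $1$ is the weak\* sum of the minimal projections $p_\lambda$ of $\mathcal D$, and each $p_\lambda\mathcal A$ is connected.

Finite sums $\sum p_\lambda a_\lambda$ with $\|a_\lambda\|\leq1$ are contractive, which gives the norm inequality. Property (N) passes to $p_\lambda\mathcal A$ on replacing $c_{ij}$ by $p_\lambda c_{ij}$. ∎

**Lemma B.3.** *Let $\mathcal A$ be connected, and let $b\in\mathcal A$ be nonscalar with $\operatorname{Im}b\geq0$. If $a\in\mathcal A$ and $\sup_{t\in\mathbb R}\|e^{itb}a\|<\infty$, then $a=0$.*

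*Proof.* The weak\* cluster points of the contractions $e^{itb}$ as $t\to+\infty$ form a nonempty compact topological semigroup. Such a semigroup contains an idempotent, which here must be $0$ or $1$. Choose a net $t_\gamma\to\infty$ along which $e^{it_\gamma b}$ converges to it.

If the limit is $1$, then $e^{-ib}=\lim e^{i(t_\gamma-1)b}$ is contractive. So $b$ is real-valued, contrary to connectedness. Hence the limit is $0$, and joint continuity gives $a=e^{it_\gamma b}(e^{-it_\gamma b}a)\to0$. ∎

Now let $u\colon C\to X$ be a contraction, with $X$ finite-dimensional. The map $u^*\colon X^*\to\mathcal A$ extends to a unital homomorphism $p\mapsto p(u)$ on the polynomials on $X$.

Each character $\chi$ of $\mathcal A$ defines a point $\chi\circ u^*$ of $B_X$. Let $K\subseteq B_X$ be the convex hull of these points, which is compact. Then $\|p(u)\|\leq\sup_K|p|$. By Hahn-Banach, each $c\in C$ has a measure $\nu_c$ on $K$ with
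$$\|\nu_c\|\leq\|c\|,\qquad c(p(u))=\int p\,d\nu_c.$$
If an affine $h$ is nonconstant on $K$, then $h(u)$ is nonscalar. So when $\mathcal A$ is connected, no such $h$ is real-valued on $K$, and therefore $U\neq\emptyset$.

The next lemma says, in the terminology of function theory, that the $\nu_c$ are Henkin measures.

**Lemma B.4.** *Let $\mathcal A$ be connected and $C$ separable. If polynomials $p_k$ are uniformly bounded on $K$ and tend to zero pointwise on $U$, then $p_k(u)\to0$ weak\*.*

*Proof. Step 1: a functional calculus.* Choose a finite positive measure $\mu$ on $K$ such that $\nu_c\ll\mu$ for all $c$ in a countable dense $\mathbb Q[i]$-subspace of $C$. Let $\mathcal P$ be the weak\* closure of the polynomials in $L^\infty(\mu)$.

The assignment $c\mapsto[\nu_c]$ extends to a linear contraction $C\to L^1(\mu)/\mathcal P_\perp$. Its adjoint $\theta\colon\mathcal P\to\mathcal A$ sends $p$ to $p(u)$. It is multiplicative by separate weak\* continuity. We claim:

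> (∗) If $a\in\mathcal P$ vanishes almost everywhere outside a proper face $F$ of $K$, then $\theta(a)=0$.

Indeed, choose an affine $h$, nonconstant on $K$, with $\operatorname{Im}h\geq0$ on $K$ and $\operatorname{Im}h=0$ on $F$. For real $t$,
$$\|e^{ith(u)}\theta(a)\|\leq\|e^{ith}a\|_\infty=\|a\|_\infty.$$
Lemma B.3 proves (∗).

*Step 2: averaging.* Suppose that $c(p_k(u))\to\gamma\neq0$ along a subsequence. Let $d$ be the real dimension of $K$, let $n=d+1$, and put
$$q_k(z_1,\dots,z_n)=p_k\big((z_1+\dots+z_n)/n\big).$$
Along a further subsequence, $q_k\to\Gamma$ weak\* in $L^\infty(\mu^n)$. We may take $\Gamma$ to be a bounded Borel function that vanishes whenever the average of its arguments lies in $U$.

Represent the $c_{ij}$ of (N) by $g_{ij}\in L^1(\mu)$ with $\|g_{ij}\|_1\leq2\|c_{ij}\|$. Expanding $q_k$ into products of polynomials in the separate variables, (N) gives
$$c(p_k(u))=c(q_k(u,\dots,u))=\sum_i\int q_k\,(g_{i1}\otimes\dots\otimes g_{in})\,d\mu^n.$$
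The series of densities converges in $L^1(\mu^n)$, so we may let $k\to\infty$. For some $i$ we obtain $\int\Gamma\,(g_{i1}\otimes\dots\otimes g_{in})\,d\mu^n\neq0$. Fix this $i$ and omit it from the notation.

For $0\leq j\leq n$, let $\Gamma_j(z_1,\dots,z_j)$ be obtained by integrating the remaining variables of $\Gamma$ against $g_{j+1},\dots,g_n$. Thus $\Gamma_0\neq0$ and $\Gamma_n=\Gamma$.

Integration in the $j$-th variable against an element of $\mathcal P_\perp$ annihilates every $q_k$, and hence $\Gamma$. Since $\mathcal P_\perp$ is separable, for almost every $z\in K^{j-1}$ we have
$$\Gamma_j(z,-)\in\mathcal P,\qquad c_j\big(\theta(\Gamma_j(z,-))\big)=\Gamma_{j-1}(z).\tag{4}$$

*Step 3: leaving the faces.* Let $F(z_1,\dots,z_j)$ be the smallest face of $K$ containing the given points. Their average lies in its relative interior. The empty face has dimension $-1$. Define
$$Z_j=\{z\in K^j:\Gamma_j(z)\neq0,\ \dim F(z)\geq j-1\}.$$
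These sets are Borel: the points whose smallest face has dimension at least $m$ are the centres of real $m$-dimensional balls contained in $K$, and they form an $F_\sigma$ set.

We show by induction that $\mu^j(Z_j)>0$. The case $j=0$ is clear. For almost every $z\in Z_{j-1}$, (4) shows that $\theta(\Gamma_j(z,-))\neq0$. In particular, $\Gamma_j(z,-)$ is nonzero on a set of positive measure.

If $F(z)=K$, every point $w$ of that set has $(z,w)\in Z_j$. Otherwise (∗) gives a set of positive measure of points $w\notin F(z)$ with $\Gamma_j(z,w)\neq0$. For these, $\dim F(z,w)>\dim F(z)$, so again $(z,w)\in Z_j$. Fubini's theorem completes the induction.

Take $z\in Z_n$. Then $F(z)=K$, so the average of $z$ lies in $U$. But $\Gamma(z)\neq0$, a contradiction. ∎

**Lemma B.5.** *Let $C$ be a comonoid in $\mathbf{Ban}$ and $u\colon C\to X$ a contraction. For each $c\in C$ there is $e\in E(X)$ with $\|e\|\leq\|c\|$ and $e(p)=c(p(u))$ for every polynomial $p$.*

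*Proof.* We first reduce to separable $C$. Any separable subspace $D\subseteq C$ lies in a separable subspace $D'$ with two properties:

- $\Delta(D)$ lies in the closure of $D'\otimes D'$;
- algebraic tensors in $D^{\otimes2}$ and $D^{\otimes3}$ have the same projective norm over $D'$ as over $C$.

To obtain $D'$, adjoin the vectors occurring in nearly optimal representations of countable dense sets of these tensors. Start from $\mathbb Cc$, iterate, and take the closure $C_0$ of the union. The second and third projective tensor powers of $C_0$ embed isometrically in those of $C$. So $C_0$ is a separable subcomonoid containing $c$, and we may replace $C$ by it.

By Theorem VI.1 and Lemma B.2, it now suffices to treat each $p_\lambda c$ and add the results. We may therefore assume the hypotheses of Lemma B.4.

By the Cauchy estimates, $x\mapsto\delta_x\in E(X)$ is norm continuous on $U$. Fix $x_0\in U$. For $0<r<1$, define the Bochner integral
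$$e_r=\int_K\delta_{x_0+r(z-x_0)}\,d\nu_c(z),\qquad\|e_r\|\leq\|c\|.$$

We claim that $e_r$ is Cauchy as $r\to1$. Otherwise there are $r_k,s_k\to1$ and $f^k\in\mathrm{Ball}(\mathcal H(B_X))$ such that $\int(f^k_{r_k}-f^k_{s_k})\,d\nu_c$ stays away from zero. The integrands are bounded by $2$, and they tend to zero pointwise on $U$ by continuity of $\delta$. Approximating the $k$-th integrand within $1/k$ by a polynomial contradicts Lemma B.4.

The limit $e=\lim_{r\to1}e_r$ satisfies $e(p)=\int p\,d\nu_c=c(p(u))$. ∎

*Proof of Theorem VI.3.* By Theorem VI.1 we may work in $\mathbf{Ban}$. Write $E=E(X)$.

The space $E\otimes_\pi E$ is a quotient of $\ell^1(B_X\times B_X)$. A functional on it is a bounded function that belongs to $\mathcal H(B_X)$ in each variable separately. By Osgood's theorem, it belongs to $\mathcal H(B_X\times B_X)$. This has two consequences.

First, its restriction to the diagonal lies in $\mathcal H(B_X)$. Hence $\delta_x\mapsto\delta_x\otimes\delta_x$ defines a contraction $E\to E\otimes_\pi E$. The maps $\varepsilon$ and $\mathrm{der}$ are well-defined contractions because $\mathcal H(B_X)$ contains the affine functions. The cocommutative comonoid laws hold on the $\delta_x$, whose span is dense.

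Second, by Lemma B.1 for $B_X\times B_X$, the products $p\otimes q$ of polynomials separate the points of $E\otimes_\pi E$.

Now let $C$ be a comonoid and $u\colon C\to X$ a contraction. By Lemmas B.1 and B.5, there is a unique linear contraction $u^\sharp\colon C\to E$ with
$$(u^\sharp c)(p)=c(p(u)).\tag{5}$$
Taking $p$ constant or linear shows that $u^\sharp$ preserves the counit and that $\mathrm{der}\circ u^\sharp=u$. Both $\Delta u^\sharp c$ and $(u^\sharp\otimes u^\sharp)\Delta c$ take the value $c(p(u)q(u))$ on $p\otimes q$, so they are equal. Thus $u^\sharp$ is a comonoid morphism.

Finally, the adjoint of any comonoid morphism $C\to E$ over $u$ is a unital homomorphism extending $u^*$. Such a morphism satisfies (5), and so equals $u^\sharp$. ∎
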